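\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\MM}{{\cal M}}
\newcommand{\ES}{{\cal S}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kket}[1]{|#1\rangle\rangle}

\begin{document}
\title{Thermal D-branes as thermal vacua and their exact entropy in pp-wave background}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the density matrix and the entropy of the thermal D-brane boundary states of the light-cone type IIB Green-Schwarz superstring in the {\em pp}-wave background. We prove that thermalizing a product state in Thermo Field Dynamics yields the Gibbs states of a temperature independent hamiltonian if and only if the string obeys linear gluing conditions level by level and the reservoir is in the tilde conjugate state. This solves Vancea's problem of representing the thermal D-brane as a ground state and shows how far the solution extends. The von Neumann entropy of these states is finite and independent of the regulator, also when level matching is imposed exactly. The quantity used so far as the brane entropy is summed in closed form and shown to diverge quadratically. We also obtain the spectrum for any pair of linear string and reservoir branes, and the exact temperature dependence of the left-right entanglement.
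\end{abstract}

\section{Introduction}

The maximally supersymmetric {\em pp}-wave is one of the few Ramond-Ramond backgrounds in which the Green-Schwarz (GS) superstring reduces to free oscillators \cite{mt}. Its thermal partition function \cite{zv,nag} and its D-brane boundary states \cite{bp,bgg,gg} are known explicitly. It is therefore a good place to ask what a D-brane at finite temperature is, as a state of the closed string, and how much entropy it carries.

An answer based on Thermo Field Dynamics (TFD) \cite{tu} was proposed in \cite{v0,agv}. One takes a boundary state for the string and another for a copy that plays the role of the reservoir, and applies the thermal Bogoliubov transformation to their product. The method was extended to the GS superstring in flat spacetime \cite{vflat} and in the {\em pp}-wave \cite{vpp}, and later to magnetized \cite{nsv} and unstable branes \cite{dk}; see \cite{vrev} for a review. In these works the brane entropy is the expectation value of the entropy operator $K$ of the free string. A separate line of research concerns the entanglement between left- and right-movers in boundary states at zero temperature \cite{pq1,pq2,tk} and in time dependent plane waves \cite{mn}. Relating that entanglement to thermal entropy was stated as a goal in \cite{pq2}.

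Our starting point is the paper of Vancea \cite{vpp}. There the entropy is a formal multiple series whose exponents are not evaluated, and the thermal boundary state has infinite norm. The paper concludes that this entropy differs from that of the thermal string because the state is not a vacuum, and it leaves open the problem of formulating the thermal D-brane as a ground state.

The aim of the present paper is to solve this problem and to compute the entropy exactly. We show that every regulated brane with linear gluing conditions, paired with its tilde conjugate, thermalizes to the TFD vacuum of an explicit temperature independent hamiltonian. We then prove the converse for arbitrary states of definite fermion parity and finite mean excitation number, with no Gaussian assumption. In particular, the reservoir chosen in \cite{vpp} does not give an equilibrium state. We obtain the exact von Neumann entropy for both choices, the closed form of $\langle K\rangle$, and the thermal correction to the left-right entanglement.

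Some of the tools are known. The thermal transformation of an oscillator commutes with tilde-symmetric squeezing, a fact used in quantum optics \cite{kmru,lu}, and fermionic thermal squeezed states were built in \cite{csss}. We use a multimode form of this property, together with the theory of Gaussian states \cite{w,hb} and the regulator of \cite{pq1}. Hamiltonians having a thermofield double as ground state were studied in \cite{cfhl}. Gaussian states also have characterizations by factorization at a beam splitter, see e.g.\ \cite{bl}. To our knowledge, their characterization by the Gibbs property in Section 3.4 and the results on thermal branes are new.

Section 2 recalls the boundary states and regulates them. Section 3 constructs the thermal states and classifies those in equilibrium. Section 4 contains the entropies and Section 5 the conclusions. The standard facts on Gaussian states are stated in the Appendix.

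\section{Superstring oscillators and regulated D-branes}

We work with the free string at fixed $p^+$. The frequencies are $\omega_n=\sqrt{n^2+m^2}$ with $m>0$, and the factor $1/p^+$ of the light-cone hamiltonian is absorbed in the inverse temperature $\beta$. The fermionic zero modes form eight oscillators $f=(S_0+i\Pi\bar S_0)/\sqrt2$, where $\Pi=\gamma^1\bar\gamma^2\gamma^3\bar\gamma^4$.

It is convenient to group the annihilation operators in {\em blocks}, labelled by the level $n\geq0$ and the statistics, $\sigma=+1$ for bosons and $\sigma=-1$ for fermions:
\begin{equation}
A_{0,+}=a_0,\quad A_{0,-}=f,\quad A_{n,+}=(a_n,\bar a_n),\quad A_{n,-}=(S_n,\bar S_n).
\end{equation}
A block is a column of $d=8$ operators for $n=0$ and $d=16$ otherwise. Hence a sum over all oscillators of one statistics is $8\sum_{n\in\mathbb Z}$. We omit block labels when possible, and a dagger on a column acts on each entry. Then $A_iA_j^\dagger-\sigma A_j^\dagger A_i=\delta_{ij}$, and the hamiltonian and the level matching operator are
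\begin{equation}
H=\sum_{n,\sigma}\omega_nA^\dagger\!\cdot A,\qquad
P=\sum_{n\geq1}n\,(a_n^\dagger\!\cdot a_n+S_n^\dagger\!\cdot S_n-\bar a_n^\dagger\!\cdot\bar a_n-\bar S_n^\dagger\!\cdot\bar S_n).
\end{equation}

The branes considered in \cite{vpp} are the class I branes of \cite{bp,bgg,gg}. They obey
\begin{equation}
(a_0-Ma_0^\dagger)\ket B=(a_n-M\bar a_n^\dagger)\ket B=(\bar a_n-Ma_n^\dagger)\ket B=(S_k+i\eta M_s\bar S_{-k})\ket B=0
\end{equation}
for $n\geq1$ and $k\in\mathbb Z$. Here $\eta=\pm1$, and $M$ is diagonal with entries $+1$ for Dirichlet and $-1$ for Neumann directions. The matrix $M_s$ is real and orthogonal, with $\Pi M_s\Pi M_s=-1$. Thus $\Gamma=\eta M_s\Pi$ satisfies $\Gamma^2=-1$ and is antisymmetric, and
$$\sqrt2\,(S_0+i\eta M_s\bar S_0)=(1+\Gamma)(f-\Gamma f^\dagger).$$
All the conditions therefore take the form $(A-\MM A^\dagger)\ket B=0$, with
\begin{equation}
\begin{aligned}
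\MM_{0,+}&=M,&\qquad \MM_{n,+}&=\begin{pmatrix}0&M\\M&0\end{pmatrix},\\
\MM_{0,-}&=\Gamma,&\qquad \MM_{n,-}&=-i\eta\begin{pmatrix}0&M_s\\-M_s^T&0\end{pmatrix}.
\end{aligned}\label{gluing}
\end{equation}
Each $\MM$ is unitary, obeys $\MM^T=\sigma\MM$, and is left-right off-diagonal for $n\geq1$. We call any family of matrices with these three properties a {\em unitary gluing}.

Since $\ket B$ has infinite norm, we replace it by the unit vector
\begin{equation}
\ket{B_\epsilon}\propto e^{-\epsilon H/2}\ket B\propto\exp\Big(\frac12\sum_{n,\sigma}q_nA^\dagger\!\cdot\MM A^\dagger\Big)\ket0,\qquad q_n=e^{-\epsilon\omega_n},\label{reg}
\end{equation}
with $\epsilon>0$. It is annihilated by the canonical oscillators
\begin{equation}
b=\frac{A-q_n\MM A^\dagger}{\sqrt{1-\sigma q_n^2}},\qquad\text{with inverse}\qquad
A=\frac{b+q_n\MM b^\dagger}{\sqrt{1-\sigma q_n^2}}.\label{b}
\end{equation}

More generally, we call a unit vector $\psi$ {\em linear} if in every block it is annihilated by $d$ canonical oscillators $b=uA+vA^\dagger$. Any $d$ independent homogeneous linear conditions can be put in this form (see the Appendix). The definition thus covers every brane with such conditions whose regulated state has finite norm. An example outside class I is the D-instanton at the origin, which has $M=1$ and the non-unitary fermionic matrix $(\omega_n-\eta m\Pi)/n$ at level $n\geq1$ \cite{gg}.

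The operators $b,b^\dagger$ generate the same irreducible algebra as $A,A^\dagger$. The string Hilbert space is therefore also the Fock space built by the $b^\dagger$ on $\psi$. It follows that the {\em brane hamiltonian}
\begin{equation}
H_\psi=\sum_{n,\sigma}\omega_n\,b^\dagger\!\cdot b\label{HB}
\end{equation}
is unitarily equivalent to $H$ and has $\psi$ as its unique ground state. For (\ref{reg}) it is a sum of squares of the regulated gluing operators.

\section{Thermalization and equilibrium boundary states}

\subsection{Choice of the reservoir at $T=0$}

Tilde conjugation is the antiunitary map $\chi\mapsto\tilde\chi$ that sends the string vacuum and oscillators to those of the reservoir. Fermionic operators of the two copies anticommute, and the total hamiltonian is $H-\tilde H$. Any product state can be written as $\ket\psi\ket{\tilde\chi}$. If $\chi$ has gluing matrices $\MM'$, the exponent of $\tilde\chi$ contains the complex conjugates $\MM'^*$.

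Two choices have been made in the literature. The {\em conjugate reservoir} $\chi=\psi$ was used in flat spacetime \cite{vflat}. In the {\em pp}-wave, \cite{vpp} favours an identical copy, with $\tilde M=M$, $\tilde M_s=M_s$ and $\tilde\eta=\eta$. This means $\MM'=\MM^*$, so by (\ref{gluing})
\begin{equation}
\MM'=-\MM\ \text{ in the fermionic blocks with } n\geq1,\qquad \MM'=\MM\ \text{ otherwise}.\label{copy}
\end{equation}

\subsection{The Bogoliubov operator at $T\neq0$}

With the phase conventions of \cite{nag,vpp}, thermalization is performed by
\begin{equation}
V=e^{-iG}=\exp\sum_{n,\sigma}\theta_{n,\sigma}X_{n,\sigma},\qquad X=A^\dagger\!\cdot\tilde A^\dagger-\tilde A\cdot A.
\end{equation}
Let $(c,s)$ denote $(\cosh\theta,\sinh\theta)$ for bosons and $(\cos\theta,\sin\theta)$ for fermions. The angles are fixed by\footnote{These are the real Bose and Fermi angles given in the appendix of \cite{vpp}. The complex angles of its Section 3 contain a Lagrange multiplier for $P$. We impose that constraint by an exact projection in Section 3.3.}
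\begin{equation}
c^2-\sigma s^2=1,\qquad s/c=t_n\equiv e^{-\beta\omega_n/2}.
\end{equation}
Since $\sum\theta_{n,\sigma}<\infty$, the product over blocks converges strongly to a unitary operator.

Introduce the columns $\Phi=(A,A^\dagger)$ and $\Xi=(\tilde A^\dagger,\tilde A)$, and the matrix $\Sigma=\diag(1,-\sigma)$. Then
\begin{equation}
X=\Phi^\dagger\!\cdot\Sigma\,\Xi,\qquad V^\dagger\Phi V=c\,\Phi+s\,\Xi.\label{X}
\end{equation}
Consider a canonical change of variables $b=uA+vA^\dagger$ together with its conjugate $\tilde b=u^*\tilde A+v^*\tilde A^\dagger$. It multiplies both $\Phi$ and $\Xi$ by the same matrix
\begin{equation}
R=\begin{pmatrix}u&v\\v^*&u^*\end{pmatrix},\qquad R\Sigma R^\dagger=R^\dagger\Sigma R=\Sigma.\label{R}
\end{equation}
Hence {\em $X$ and $V$ have the same form in the variables $b,\tilde b$ as in $A,\tilde A$}. We may use (\ref{X}) in any canonical variables of a block.

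The regulator requires some care. Applying the gluing conditions to an unregulated product state gives, in each block,
\begin{equation}
X\ket B\ket{\tilde B'}=A^\dagger\!\cdot(1-\MM\MM'^*)\tilde A^\dagger\,\ket B\ket{\tilde B'}.
\end{equation}
For the identical copy the matrix is $1-\MM^2$, which vanishes in every block except $(0,-)$. The bosonic factors are tempered distributions, on which $e^{\theta X}$ acts as a smooth group, so they are invariant under $e^{\theta X}$ as well. Thus the unregulated state of \cite{vpp} depends on the temperature only through the eight fermionic zero modes.

We therefore regulate first and thermalize afterwards. This is the same as inserting the factors $q_n$ in the exponent of the state of \cite{vpp}, written as it is there in terms of thermal oscillators. The object to be studied is the string density matrix
\begin{equation}
\rho_\beta=\Tr_{\rm reservoir}\Big(V\ket\psi\ket{\tilde\chi}\langle\psi|\langle\tilde\chi|V^\dagger\Big).\label{rho}
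\end{equation}

\subsection{Thermal boundary states as thermal vacua}

Let $\psi$ be linear and $\chi=\psi$. Then $\ket\psi\ket{\tilde\psi}$ is the Fock vacuum of $b$ and $\tilde b$, and $V$ is the usual thermal transformation of these oscillators. Consequently
\begin{equation}
\kket{\psi(\beta)}\equiv V\ket\psi\ket{\tilde\psi}=Z^{-1/2}\exp\Big(\sum_{n,\sigma}t_n\,b^\dagger\!\cdot\tilde b^\dagger\Big)\ket\psi\ket{\tilde\psi},\qquad
Z=\prod_{n\in\mathbb Z}\coth^8\frac{\beta\omega_n}2.\label{state}
\end{equation}
Expanding the exponential gives a Schmidt decomposition in eigenstates of $H_\psi$, so that
\begin{equation}
\rho_\beta=Z^{-1}e^{-\beta H_\psi}.\label{gibbs}
\end{equation}
Thus {\em the thermal boundary state is the TFD vacuum, at the same temperature, of the brane hamiltonian (\ref{HB})}. It is annihilated by $b(\beta)=cb-s\tilde b^\dagger$ and $\tilde b(\beta)=c\tilde b-\sigma sb^\dagger$. It is also the unique ground state, with gap $m$, of
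\begin{equation}
V(H_\psi+\tilde H_\psi)V^\dagger=\sum_{n,\sigma}\omega_n\big[b^\dagger(\beta)\cdot b(\beta)+\tilde b^\dagger(\beta)\cdot\tilde b(\beta)\big].
\end{equation}
This is the formulation sought in \cite{vpp}. Its content lies in (\ref{gibbs}): the hamiltonian $H_\psi$ acts on the string alone and does not depend on $\beta$.

To see how the temperature survives at small $\epsilon$, take a Dirichlet zero mode $a_0=(p_0-imx_0)/\sqrt{2m}$. In (\ref{b}) the operator $b$ has the same form with $m$ replaced by $m\coth(\epsilon m/2)$. Hence
\begin{equation}
\langle x_0^2\rangle=\frac1{2m}\coth\frac{\beta m}2\,\tanh\frac{\epsilon m}2,\qquad
\langle p_0^2\rangle=\frac m2\coth\frac{\beta m}2\,\coth\frac{\epsilon m}2.
\end{equation}
The Dirichlet condition is recovered as $\epsilon\to0$ at every temperature. The product of the two variances, which determines the entropy, stays fixed.

Level matching can now be imposed exactly. The branes of Section 2 satisfy $P\psi=0$. In each block with $n\geq1$, eight of their $b^\dagger$ raise $P$ by $n$ and eight lower it by $n$. So $P$ has the same expression in the $b$ as in the $A$. Let ${\cal P}_0=\int_{-\pi}^{\pi}\frac{d\lambda}{2\pi}e^{i\lambda P}$ be the projector on $P=0$. Since $P-\tilde P$ annihilates (\ref{state}), the vector ${\cal P}_0\kket{\psi(\beta)}$ satisfies both constraints $P=\tilde P=0$. After normalization it gives
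\begin{equation}
\rho_\beta^{\rm phys}=\frac{{\cal P}_0\,e^{-\beta H_\psi}}{Z_0},\qquad
Z_0=\int_{-\pi}^{\pi}\frac{d\lambda}{2\pi}\prod_{n\in\mathbb Z}\coth^8\frac{\beta\omega_n-in\lambda}2.\label{phys}
\end{equation}
The function $Z_0$ is the level matched transverse partition function of the closed string \cite{zv}.

\subsection{Classification of the equilibrium states}

We now show that no other product state thermalizes to equilibrium. The precise statement is the following.

\medskip
{\em Let $\psi$ and $\chi$ be unit vectors of definite fermion parity and finite mean number of quanta. The density matrix (\ref{rho}) equals $e^{-\beta H'}/\Tr e^{-\beta H'}$ for all sufficiently large $\beta$, with $H'$ self-adjoint and independent of $\beta$, if and only if $\psi$ is linear and $\chi=\psi$ up to a phase. In that case $H'=H_\psi+{\rm const}$, and the equality holds for all $\beta>0$.}
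\medskip

Sufficiency and the last sentence follow from (\ref{gibbs}). For necessity, we extract a condition on the lowest level from the low temperature spectrum, solve it, and proceed by induction.

{\em Low temperature spectrum.} Put $t=t_0$ and let $\beta\to\infty$. The vector $\xi=\ket\psi\ket{\tilde\chi}$ lies in the domain of every $X_{n,\sigma}$, and the norms $\|X_{n,\sigma}\xi\|$ are bounded uniformly in $n$ because the mean numbers of quanta are finite. Moreover $\|(e^{\theta X}-1)\xi\|\leq\theta\|X\xi\|$, $\theta_{0,\sigma}=t+O(t^3)$ and $\sum_{n\geq1}\theta_{n,\sigma}=o(t)$. Therefore
$$V\xi=\xi+t\,(X_{0,+}+X_{0,-})\,\xi+o(t)$$
in norm. Identify $\ket\phi\ket{\tilde\phi'}$ with the Hilbert-Schmidt operator $\ket\phi\langle\phi'|$. Then $V\xi$ becomes $\ket\psi\langle\chi|+tW+o(t)$ with $W$ of finite rank. Its singular values $w_0\geq w_1\geq\ldots$ are the square roots of the eigenvalues of $\rho_\beta$.

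Let $Q_\psi=1-\ket\psi\langle\psi|$, and define $Q_\chi$ likewise. Multiply this operator by $1-tQ_\psi W\ket\chi\langle\psi|$ on the left and by $1-t\ket\chi\langle\psi|WQ_\chi$ on the right. This changes each singular value by a factor $1+O(t)$, and the result is
$$(1+O(t))\,\ket\psi\langle\chi|+t\,Q_\psi WQ_\chi+o(t).$$
Thus $w_k/w_0=ty_k+o(t)$ for $k\geq1$, where $y_k$ are the singular values of $Q_\psi WQ_\chi$. For a Gibbs family, $w_k/w_0=t^{\delta_k}$ with $\delta_k$ independent of $\beta$. A finite limit of $t^{\delta_k-1}$ is $0$ or $1$, so every $y_k$ equals $0$ or $1$.

In each of the two blocks of level zero, define a map from $\mathbb C^{2d}$ to the string Hilbert space by $L_\psi e_j=Q_\psi\Phi_j^\dagger\psi$. Then $L_\psi^\dagger L_\psi=C_\psi$ is the connected two-point matrix (\ref{C}) of $\psi$. By (\ref{X}), the block contributes $\pm L_\psi\Sigma L_\chi^\dagger$ to $Q_\psi WQ_\chi$. The bosonic and fermionic contributions have orthogonal ranges, and so do their adjoints, because the fermion parities are opposite. Each contribution therefore has singular values $0$ or $1$. Equivalently, in each block
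\begin{equation}
E=C_\psi^{1/2}\,\Sigma\,C_\chi\,\Sigma\,C_\psi^{1/2}\quad\text{is an orthogonal projector.}\label{proj}
\end{equation}

{\em Solution of the projector condition.} By Section 3.2, (\ref{proj}) holds in any canonical variables. Choose variables $b$ in which $C_\psi$ has the normal form (\ref{normal}), with occupation numbers $\mu_j$. Write the diagonal entries of $C_\chi$ in the same variables as $1+\sigma\mu_j'$ and $\mu_j'\geq0$. Then
\begin{equation}
E_{jj}=(1+\sigma\mu_j)(1+\sigma\mu_j'),\qquad E_{j+d,j+d}=\mu_j\mu_j'.\label{Ediag}
\end{equation}

For bosons, $E_{jj}\leq1$ forces $\mu_j=\mu_j'=0$. Since $\mu_j=\|Q_\psi b_j\psi\|^2$, this means $b\psi=\alpha\psi$, and similarly $b\chi=\alpha'\chi$, for some $\alpha,\alpha'\in\mathbb C^d$.

For fermions, $\Sigma=1$ and $0\leq C_\chi\leq1$, so $E\leq C_\psi\leq1$. The range of the projector $E$ then lies in the eigenspace of $C_\psi$ with eigenvalue one. If $0<\mu_j\leq1/2$, both $e_j$ and $e_{j+d}$ are orthogonal to that eigenspace, and both entries in (\ref{Ediag}) vanish. This would require $\mu_j'=1$ and $\mu_j'=0$ at once. Hence $\mu_j=0$ for all $j$, that is, $b\psi=0$.

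The projector $E$ now reduces to the matrix $\langle\chi|b_ib_j^\dagger\ket\chi$. After a unitary rotation of the fermionic $b$, each $\mu_j'$ is $0$ or $1$. By (\ref{X}), $\Tr(\rho_\beta b_j^\dagger b_j)=s^2(1-\mu_j')$. This cannot vanish, because a Gibbs state has no kernel. So $\mu_j'=0$ and $b\chi=0$.

{\em Induction.} The conditions just found determine a unique ray in the Fock space of level zero. Thus $\psi=\psi_0\otimes\psi_>$ and $\chi=\chi_0\otimes\chi_>$, with factors of definite parity, and $\rho_\beta=\rho_{0,\beta}\otimes\rho_{>,\beta}$. The Gibbs property says that $\rho_\beta$ has no kernel and is proportional to $\rho_{\beta_*}^{\beta/\beta_*}$ for a fixed large $\beta_*$. Both factors inherit it.

By (\ref{X}), $\rho_{0,\beta}$ is the thermal state of the $b$, displaced by $c\alpha+s\alpha'$. Its leading eigenvector is the coherent state with this displacement, and it must not depend on $\beta$. Since $1$, $\cosh\theta$ and $\sinh\theta$ are linearly independent, $\alpha=\alpha'=0$. So $\psi$ and $\chi$ are annihilated by the same canonical oscillators at level zero.

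The pair $\psi_>,\chi_>$ satisfies the original hypotheses on the levels $n\geq1$. As the frequencies increase strictly, the argument can be repeated with $t=t_1$, then $t=t_2$, and so on. It follows that $\psi$ is linear and that $\chi$ is the Fock vacuum of the same oscillators. This completes the proof.

By (\ref{copy}), the identical copy used in \cite{vpp} is not in equilibrium for any $\epsilon>0$ and any temperature independent hamiltonian. The same holds, whatever the reservoir, for a superposition of branes that is not itself a linear state.

\section{Entropy of the thermal D-branes}

\subsection{The von Neumann entropy}

For the conjugate reservoir, (\ref{gibbs}) is unitarily equivalent to $e^{-\beta H}/Z$. Hence $-\Tr\rho_\beta\ln\rho_\beta$ equals
\begin{equation}
\ES(\beta)=8\sum_{n\in\mathbb Z}\left[\frac{\beta\omega_n}{\sinh\beta\omega_n}+\ln\coth\frac{\beta\omega_n}2\right].\label{S}
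\end{equation}
With level matching, (\ref{phys}) gives instead
\begin{equation}
\ES^{\rm phys}(\beta)=(1-\beta\partial_\beta)\ln Z_0(\beta).
\end{equation}
{\em Both entropies are finite, do not depend on $\epsilon$ or on the brane, and coincide with those of the thermal closed string.} The full spectra coincide, and hence so do all R\'enyi entropies. Nothing changes if the $q_n$ in (\ref{reg}) are replaced by any square summable sequence in $[0,1)$.

The result also holds for branes translated away from the origin. Indeed, by (\ref{X}), $V$ conjugates a product of string and reservoir zero mode displacements into another such product, which leaves the spectrum of $\rho_\beta$ unchanged.

\subsection{The expectation value of the TFD entropy operator}

The operator $K$ of \cite{vpp} contains the term $-A_i^\dagger A_i\ln s^2+\sigma A_iA_i^\dagger\ln c^2$ for each oscillator. Reordering gives $K=\beta H+\ln Z$.

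Let $\psi$ and $\chi$ be of the form (\ref{reg}), with the same $\epsilon$ and any two unitary gluings. From (\ref{b}), both have $\langle A_i^\dagger A_j\rangle=\delta_{ij}/(e^{2\epsilon\omega_n}-\sigma)$. Then (\ref{X}) gives
\begin{equation}
\Tr(\rho_\beta A_i^\dagger A_j)=N\delta_{ij},\qquad N=s^2+\frac{c^2+\sigma s^2}{e^{2\epsilon\omega_n}-\sigma},\label{N}
\end{equation}
where $c^2+\sigma s^2=[\coth(\beta\omega_n/2)]^\sigma$. The terms $s^2$ combine with $\ln Z$ to give (\ref{S}). The entropy defined in \cite{vpp}, evaluated in the normalized state, is therefore
\begin{equation}
\langle K\rangle=\ES(\beta)+8\beta\sum_{n\in\mathbb Z}\omega_n\left[\frac{\coth(\beta\omega_n/2)}{e^{2\epsilon\omega_n}-1}+\frac{\tanh(\beta\omega_n/2)}{e^{2\epsilon\omega_n}+1}\right].\label{K}
\end{equation}
The gluing matrices, which appear in the series of \cite{vpp}, drop out.

To take $\epsilon\to0$ at fixed $\beta$ and $m$, write the bracket as
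$$\frac1{\sinh2\epsilon\omega_n}+\frac2{(e^{\beta\omega_n}-1)(e^{2\epsilon\omega_n}-1)}-\frac2{(e^{\beta\omega_n}+1)(e^{2\epsilon\omega_n}+1)}.$$
The function $y/\sinh y$ is smooth in $y^2$ and decays exponentially with its derivatives. Replacing $\omega_n^2$ by $n^2$ therefore changes $\sum_n\omega_n/\sinh2\epsilon\omega_n$ by $O(1)$. The trapezoidal rule and $\int_{\mathbb R}y\,dy/\sinh y=\pi^2/2$ then give $\pi^2/(8\epsilon^2)+O(1)$ for this sum. In the second term we use $1/(e^y-1)=1/y+O(1)$, uniformly for $y>0$. The third term contributes $O(1)$. Thus
\begin{equation}
\langle K\rangle=\frac{\pi^2\beta}{\epsilon^2}+\frac{8\beta}\epsilon\sum_{n\in\mathbb Z}\frac1{e^{\beta\omega_n}-1}+O(1).
\end{equation}

A divergence at all temperatures was noted in flat spacetime in \cite{vflat}. Its origin can be read from $K=-\ln(e^{-\beta H}/Z)$. The difference between $\langle K\rangle$ and the von Neumann entropy is the relative entropy of $\rho_\beta$ with respect to the thermal string without a brane. It grows because the energy of the boundary state does.

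\subsection{General reservoir branes}

The construction of \cite{vpp} also allows different branes in the two copies. Let $\psi$ and $\chi$ be any linear states, with annihilators related in each block by $b=ub'+vb'^\dagger$. The state $\rho_\beta$ is Gaussian, so its spectrum is determined by the matrix $J=2C\Sigma-1$ of the Appendix.

We work in the variables $\Phi=(b,b^\dagger)$. Antiunitarity gives
$$\langle\Xi_i\Xi_j^\dagger\rangle_{\tilde\chi}=\langle\Phi_j^\dagger\Phi_i\rangle_\chi=\sigma(C_\chi-\Sigma)_{ij},$$
and (\ref{X}) then implies $J=c^2J_\psi+\sigma s^2J_\chi$. Here $J_\psi=\diag(1,-1)$ and $J_\chi=RJ_\psi R^{-1}$, with $R$ as in (\ref{R}). Both matrices square to one. Since $uu^\dagger-\sigma vv^\dagger=1$, the diagonal blocks of $J_\chi$ are $2uu^\dagger-1$ and $1-2(uu^\dagger)^*$. Only these blocks enter $J_\psi J_\chi+J_\chi J_\psi$, and we find
$$J^2=1+4\sigma c^2s^2\diag\big(uu^\dagger,(uu^\dagger)^*\big).$$
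If $\kappa_j$ are the singular values of $u$, the entropy is therefore
\begin{equation}
\ES_{\psi,\chi}=\sum_{n,\sigma}\sum_{j=1}^dg_\sigma(\nu_j),\qquad
\nu_j^2=\begin{cases}1+\kappa_j^2/\sinh^2(\beta\omega_n/2),&\sigma=+1,\\[2pt]
1-\kappa_j^2/\cosh^2(\beta\omega_n/2),&\sigma=-1,\end{cases}\label{general}
\end{equation}
with $g_\sigma$ defined in (\ref{g}). One has $\kappa_j\geq1$ for bosons and $\kappa_j\leq1$ for fermions. Among linear reservoirs, the conjugate one thus minimizes the bosonic entropy and maximizes the fermionic entropy.

For two unitary gluings, (\ref{b}) gives $u=(1-\sigma q_n^2\MM\MM'^\dagger)/(1-\sigma q_n^2)$. In terms of the eigenvalues $e^{i\phi_j}$ of $\MM\MM'^\dagger$,
\begin{equation}
\kappa_j^2=1+\frac{\sin^2(\phi_j/2)}{\sinh^2\epsilon\omega_n}\quad(\text{bosons}),\qquad
\kappa_j^2=1-\frac{\sin^2(\phi_j/2)}{\cosh^2\epsilon\omega_n}\quad(\text{fermions}).
\end{equation}

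For the identical copy (\ref{copy}), the fermions with $n\geq1$ have $\kappa_j=\tanh\epsilon\omega_n$, and all other modes have $\kappa_j=1$. The terms of these fermions are bounded by their thermal values and vanish as $\epsilon\to0$. By dominated convergence, the state of \cite{vpp} has the finite limiting entropy
\begin{equation}
\lim_{\epsilon\to0}\ES_{\rm copy}=8\sum_{n\in\mathbb Z}h_+(\beta\omega_n)+8h_-(\beta m),
\end{equation}
where $h_\sigma$ is the thermal entropy (\ref{h}) of one oscillator. Compared with (\ref{S}), all the non-zero fermionic modes are missing.

Suppose next that the diagonal matrices $M$ and $M'$ differ in $r>0$ directions. The fermions and the other $8-r$ directions contribute a bounded amount as $\epsilon\to0$. Each of the $r$ directions has $\phi_j=\pi$ and contributes
$$\sum_{n\in\mathbb Z}g_+\Big(\sqrt{1+z_n^2}\Big),\qquad z_n=\frac{\coth\epsilon\omega_n}{\sinh(\beta\omega_n/2)}.$$
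From (\ref{g}), the function $g_+(\sqrt{1+z^2})$ equals $\max(\ln z,0)+O(1)$ and is also $O(z)$, uniformly for $z>0$. Put $\ell=\ln(1/\epsilon)$. For $|n|\leq2\ell/\beta$ one has $\ln z_n=\ell-\beta|n|/2+O(\ln\ell)$. For larger $|n|$ one has $z_n=O(e^{\ell-\beta|n|/2})$, and these terms sum to $O(1)$. Summing over the first range gives
\begin{equation}
\ES_{\psi,\chi}=\frac{2r}\beta\,\ell^2+O(\ell\ln\ell).
\end{equation}
Thus {\em for class I branes the entropy stays finite as $\epsilon\to0$ exactly when the string and the reservoir have the same Neumann directions}.

\subsection{Left-right entanglement at finite temperature}

Finally, consider a unitary gluing with its conjugate reservoir, before the projection (\ref{phys}). We restrict $\rho_\beta$ to the left-movers $a_n,S_n$ with $n\geq1$. Their correlators $\langle A_iA_j\rangle$ vanish because $\MM$ is off-diagonal. The restricted state is therefore already in normal form, and (\ref{N}) gives
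$$\nu=1+2\sigma N=(\tau_n\coth\epsilon\omega_n)^\sigma,\qquad \tau_n=\coth\frac{\beta\omega_n}2.$$
Its entropy is
\begin{equation}
\ES_L(\beta,\epsilon)=8\sum_{n\geq1}F(\tau_n\coth\epsilon\omega_n),
\end{equation}
where
$$F(x)=g_+(x)+g_-(1/x)=\ln x+\Big(x-\frac1x\Big)\artanh\frac1x.$$
At $\beta=\infty$ this is the {\em pp}-wave analogue of the left-right entanglement entropy of \cite{pq1,pq2}, and it diverges as $\epsilon\to0$.

The thermal correction, however, is finite. The function $xF'(x)=(x+1/x)\artanh(1/x)$ is a power series in $x^{-2}$ with positive coefficients, so it decreases to $1$ as $x\to\infty$. Hence
$$F(\tau x)-F(x)=\int_1^\tau (zx)F'(zx)\,\frac{dz}z$$
decreases from $F(\tau)$ at $x=1$ to $\ln\tau$ at $x=\infty$. Since $\sum_nF(\tau_n)$ converges, the limit can be taken term by term:
\begin{equation}
\lim_{\epsilon\to0}\big[\ES_L(\beta,\epsilon)-\ES_L(\infty,\epsilon)\big]=8\sum_{n\geq1}\ln\coth\frac{\beta\omega_n}2=\ln Z_L(\beta).\label{LR}
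\end{equation}
Here $Z_L$ is the thermal partition function of the left-movers.

By (\ref{gibbs}), the left- and right-movers together have entropy $16\sum_{n\geq1}F(\tau_n)$, where $F(\tau_n)=\ln\tau_n+\beta\omega_n/\sinh\beta\omega_n$. Their mutual information is $I=2\ES_L-16\sum_{n\geq1}F(\tau_n)$. The monotonicity above gives
\begin{equation}
0\leq I(\infty,\epsilon)-I(\beta,\epsilon)\leq\beta\,{\cal E}(\beta),\qquad{\cal E}(\beta)=16\sum_{n\geq1}\frac{\omega_n}{\sinh\beta\omega_n},\label{MI}
\end{equation}
and the upper bound is attained in the limit $\epsilon\to0$. The function ${\cal E}$ is the thermal energy of the non-zero modes of the string. So {\em in this limit, heating the brane reduces the left-right mutual information by exactly the thermal energy divided by the temperature}.

\section{Conclusions}

We have determined which product states the TFD transformation brings to equilibrium. They are the linear states paired with their tilde conjugates. The resulting thermal D-brane is the thermal vacuum of the hamiltonian (\ref{HB}), which settles the ground state problem of \cite{vpp}. Its entropy is finite and equal to that of the thermal string. The difference between the two reported in \cite{vpp} comes from using $\langle K\rangle$, which contains a divergent relative entropy. The gluing data enter the von Neumann entropy only through a mismatch with the reservoir, as in (\ref{general}). The relations (\ref{LR}) and (\ref{MI}) tie the left-right entanglement of the brane to the thermodynamic functions of the string.

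All the results refer to the free string at fixed $p^+$, with the regulator applied before thermalization. They concern the closed string in the thermal boundary state, and we make no claim about the gas of open strings on the brane or about black brane entropy. Level matching has been imposed exactly for the equilibrium states and their entropy. The classification of Section 3.4 and the formulas of Sections 4.2--4.4 refer to the unprojected state. Their level matched versions involve non-Gaussian density matrices and are not derived here.

\appendix
\section{Review of Gaussian states}

Consider one block in a state with finite second moments that commutes with the fermion parity. Its connected two-point matrix is
\begin{equation}
C_{ij}=\langle\Phi_i\Phi_j^\dagger\rangle-\langle\Phi_i\rangle\langle\Phi_j^\dagger\rangle.\label{C}
\end{equation}
One has $C\geq0$. For fermions the means vanish and also $C\leq1$. A canonical transformation acts as $C\to RCR^\dagger$, so $J=2C\Sigma-1$ transforms as $J\to RJR^{-1}$.

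Whether or not the state is Gaussian, there are canonical variables in which
\begin{equation}
C=\diag(1+\sigma\mu_1,\ldots,1+\sigma\mu_d,\ \mu_1,\ldots,\mu_d),\label{normal}
\end{equation}
with $\mu_j\geq0$, and $\mu_j\leq1/2$ for fermions. For bosons this is Williamson's theorem \cite{w}. For fermions it is the normal form of a real antisymmetric matrix under $O(2d)$. The eigenvalues of $J$ are $\pm\nu_j$, where $\nu_j=1+2\sigma\mu_j$.

A state with zero mean is Gaussian if its correlators obey Wick's theorem. Fock vacua are Gaussian, and the property is preserved by products, by linear canonical transformations and by restriction to a subset of the oscillators. In the variables (\ref{normal}), such a state is a product of thermal oscillators with occupation numbers $\mu_j$ \cite{hb}. Its entropy is $\sum_jg_\sigma(\nu_j)$, where
\begin{equation}
g_\sigma(\nu)=\sigma(1+\sigma\mu)\ln(1+\sigma\mu)-\mu\ln\mu,\qquad\mu=\frac{\sigma(\nu-1)}2.\label{g}
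\end{equation}
The function $g_+$ increases on $[1,\infty)$ and $g_-$ decreases on $[0,1]$. An oscillator with Boltzmann factor $e^{-x}$ has $\nu=[\coth(x/2)]^\sigma$ and entropy
\begin{equation}
h_\sigma(x)=\frac x{e^x-\sigma}-\sigma\ln(1-\sigma e^{-x}).\label{h}
\end{equation}

Lastly, let $d$ independent linear combinations $D_i$ of $A$ and $A^\dagger$ annihilate a unit vector $\psi$. The graded commutator of $D_i$ and $D_j$ is a number that annihilates $\psi$, so it vanishes. That of $D_i$ and $D_j^\dagger$ is the Gram matrix $\langle\psi|D_iD_j^\dagger\ket\psi$. If this matrix were singular, a non-zero hermitian linear combination of oscillators would annihilate $\psi$. This is impossible, since such an operator has purely continuous spectrum for bosons and a non-zero constant square for fermions. Orthonormalizing the $D_i$ therefore gives canonical oscillators $b$, as used in Section 2.

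\begin{thebibliography}{99}
\bibitem{mt} R. R. Metsaev, hep-th/0112044; R. R. Metsaev and A. A. Tseytlin, hep-th/0202109.
\bibitem{zv} L. A. Pando Zayas and D. Vaman, {\em Strings in RR plane wave background at finite temperature}, hep-th/0208066.
\bibitem{nag} D. L. Nedel, M. C. B. Abdalla and A. L. Gadelha, {\em Superstring in a pp-wave background at finite temperature: TFD approach}, hep-th/0405258.
\bibitem{bp} M. Bill\'o and I. Pesando, hep-th/0203028.
\bibitem{bgg} O. Bergman, M. R. Gaberdiel and M. B. Green, {\em D-brane interactions in type IIB plane-wave background}, hep-th/0205183.
\bibitem{gg} M. R. Gaberdiel and M. B. Green, {\em The D-instanton and other supersymmetric D-branes in IIB plane-wave string theory}, hep-th/0211122.
\bibitem{tu} Y. Takahashi and H. Umezawa, Collect. Phenom. {\bf 2} (1975) 55.
\bibitem{v0} I. V. Vancea, Phys. Lett. B {\bf 487} (2000) 175.
\bibitem{agv} M. C. B. Abdalla, A. L. Gadelha and I. V. Vancea, {\em Bosonic D-branes at finite temperature with an external field}, hep-th/0104068.
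\bibitem{vflat} I. V. Vancea, {\em Thermal D-brane boundary states from Green-Schwarz superstrings}, hep-th/0607167.
\bibitem{vpp} I. V. Vancea, {\em Thermal D-brane boundary states from type IIB Green-Schwarz superstring in pp-wave background}, arXiv:0712.1569.
\bibitem{nsv} R. Nardi, M. A. Santos and I. V. Vancea, arXiv:1011.0574.
\bibitem{dk} H. Daniali and D. Kamani, {\em Thermodynamics and tachyon condensation of the dressed-dynamical unstable D$p$-branes}, arXiv:2311.06919.
\bibitem{vrev} I. V. Vancea, {\em Thermo Field Dynamics of strings with definite boundary conditions}, arXiv:1508.05815.
\bibitem{pq1} L. A. Pando Zayas and N. Quiroz, {\em Left-right entanglement entropy of boundary states}, arXiv:1407.7057.
\bibitem{pq2} L. A. Pando Zayas and N. Quiroz, {\em Left-right entanglement entropy of D$p$-branes}, arXiv:1605.08666.
\bibitem{tk} S. Teymourtashlou and D. Kamani, arXiv:2004.06981.
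\bibitem{mn} D. F. Z. Marchioro and D. L. Nedel, arXiv:2005.09040.
\bibitem{kmru} A. Kireev, A. Mann, M. Revzen and H. Umezawa, Phys. Lett. A {\bf 142} (1989) 215.
\bibitem{lu} W.-F. Lu, {\em Thermalized displaced squeezed thermal states}, quant-ph/9905073.
\bibitem{csss} S. Chaturvedi, R. Sandhya, V. Srinivasan and R. Simon, Phys. Rev. A {\bf 41} (1990) 3969.
\bibitem{w} J. Williamson, Amer. J. Math. {\bf 58} (1936) 141.
\bibitem{hb} L. Hackl and E. Bianchi, {\em Bosonic and fermionic Gaussian states from K\"ahler structures}, arXiv:2010.15518.
\bibitem{cfhl} W. Cottrell, B. Freivogel, D. M. Hofman and S. F. Lokhande, {\em How to build the thermofield double state}, arXiv:1811.11528.
\bibitem{bl} K. Bu and B. Li, {\em Efficient measurement of bosonic non-Gaussianity}, arXiv:2507.10272.
\end{thebibliography}

\end{document}
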